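\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title[Sharp decay for damped NLS via the mean phase]{A short proof of relative stability and sharp decay for a nonlinearly damped Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Shakarov's theorem on the periodic Schr\"odinger equation with power-type damping. Near a homogeneous state, solutions are global, their mass follows the adiabatic law, the relative perturbation decays like $t^{-1/2}$, and the rescaled kinetic energy of a nonconstant solution has a positive limit. The proof rests on the exact identity obtained by dividing the equation by the solution and integrating over the torus. Together with the energy law, it produces an almost conserved quantity, and a single application of Gronwall's inequality gives stability, the sharp rate and the positive limit. No equation for the perturbation is needed. One additional term in the functional removes the assumption that the damping is small.
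\end{abstract}
\maketitle

\section{Introduction}

The damped nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
 i\partial_tu-\partial_x^2u+\lambda|u|^{p}u+i\varepsilon|u|^{q}u=0,
 \qquad u(0)=u_0\in H^1(\T),
\end{equation}
describes waves that are absorbed at a rate depending on their intensity \cite{ACS,RKFM}. Here $\T=\R/\mathbb Z$, the parameters $p,q,\varepsilon$ are positive, and $\lambda\in\R$. Write $m(t)=\norm{u(t)}_2$ and $m_0=m(0)$. Constant data give the homogeneous solutions $m_{\rm ad}(t)e^{i(\theta+\Phi(t))}$, $\theta\in\R$, where
\[
 m_{\rm ad}(t)=m_0\,\tau(t)^{-1/q},\qquad
 \tau(t)=1+q\varepsilon m_0^qt,\qquad
 \Phi(t)=\lambda\int_0^tm_{\rm ad}(s)^p\,ds.
\]
These solutions tend to zero, so a perturbation has to be measured against their size. Following \cite{Sh}, set
\[
 \xi(t)=e^{-i\gamma(t)}u(t)-m(t),
\]
where $\gamma(t)\in\R$ minimizes $\norm{\xi(t)}_2$. If $\int_\T u\,dx\neq0$, the minimizers are exactly the arguments of this integral. The purpose of this note is to give a simpler proof of the following result.

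\begin{theorem}[{Shakarov \cite[Theorem 1.1]{Sh}}]\label{thm:main}
Fix $p,q,m_0>0$ and $\lambda\in\R$ with
\begin{equation}\label{eq:gap}
 4\pi^2+\lambda pm_0^p>0.
\end{equation}
There are constants $\delta_*,\varepsilon_*,C>0$, determined by these four numbers, with the following property. If $0<\varepsilon\le\varepsilon_*$, $0\le\delta\le\delta_*$, $\norm{u_0}_2=m_0$ and $\norm{\xi(0)}_{H^1}\le\delta m_0$, then \eqref{eq:nls} has exactly one solution $u\in C([0,\infty);H^1(\T))$. The mean of $u$ is never zero, $\gamma$ can be chosen in $C^1([0,\infty);\R)$, and for all $t\ge0$
\begin{gather}
 \norm{\xi(t)}_{H^1}\le C\delta\,\tau(t)^{-1/2}\,m(t),\label{eq:relative}\\
 0\le m(t)^{-q}-m_0^{-q}-q\varepsilon t\le C\delta^2m_0^{-q}\log\tau(t).\label{eq:masscorrection}
\end{gather}
As $t\to\infty$,
\begin{equation}\label{eq:masslimit}
 (q\varepsilon t)^{1/q}\norm{u(t)}_2\to1,\qquad
 (q\varepsilon t)^{1/q}\norm{u(t)}_{H^1}\to1.
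\end{equation}
If $u_0$ is constant, then $\partial_xu\equiv0$. Otherwise there is $\ell>0$ such that
\begin{equation}\label{eq:kinetic}
 \frac{\norm{\partial_xu(t)}_2^2}{\varepsilon m(t)^{q+2}}\to2\ell,\qquad
 (q\varepsilon t)^{(q+2)/q}\,\frac12\norm{\partial_xu(t)}_2^2\to\ell\varepsilon.
\end{equation}
\end{theorem}

By \eqref{eq:kinetic}, the exponent $1/2$ in \eqref{eq:relative} is attained by every nonconstant solution. The same estimates also recover the convergence to a single homogeneous solution.

\begin{corollary}[{\cite[Corollary 1.2]{Sh}}]\label{cor:phase}
In the setting of Theorem~\ref{thm:main}, there is $\gamma_\infty\in\R$ such that
\begin{align*}
 |\gamma(t)-\Phi(t)-\gamma_\infty|
 &\le C(\varepsilon)\delta^2\bigl[(1+t)^{-p/q}\log(2+t)+(1+t)^{-1}\bigr],\\
 \frac{\|u(t)-m_{\rm ad}(t)e^{i(\gamma_\infty+\Phi(t))}\|_{H^1}}{m_{\rm ad}(t)}
 &\le C(\varepsilon)\bigl[\delta(1+t)^{-1/2}+\delta^2(1+t)^{-p/q}\log(2+t)\bigr].
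\end{align*}
\end{corollary}

\begin{remark}\label{rem:large}
The damping need not be small. Both statements hold for any prescribed $\varepsilon_*>0$, provided $\delta_*$ and $C$ may depend on it. This is shown in Section~\ref{sec:large}.
\end{remark}

\subsection{Relation to previous work}
Global existence for Schr\"odinger equations with nonlinear damping was studied by Antonelli and Sparber \cite{ASP} and by Antonelli, Carles and Sparber \cite{ACS}. The latter paper contains the mass and energy dissipation laws used below, and an upper bound for the mass on compact manifolds. Rapti, Kevrekidis, Frantzeskakis and Malomed \cite{RKFM} analyzed the linearization at the homogeneous solutions. For linear damping, Antonelli and Shakarov \cite{AS} proved stability of cnoidal waves with a modified Lyapunov functional.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{Sh}. It derives a modulation equation for $\gamma$, linearizes the equation for $\xi/m$, and uses both to differentiate a normalized energy $\mathcal H$ that contains the cross term $\int\Re\xi\,\Im\xi$. The resulting inequality is then used twice: first to obtain a rate that is not sharp, and then to show that $\mathcal H/m^q$ converges.

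We take from \cite{Sh} the energy difference $\mathcal L$, its normalization, and the idea of correcting it by a term of order $\varepsilon$. Such corrections are also classical for damped wave equations \cite{HZ}. What is new here is the correction $\Psi$ in \eqref{eq:LPsi}. It agrees with $-m^{-2}\int\Re\xi\,\Im\xi$ to second order, so our functional agrees with $\mathcal H/m^q$ to that order. However, the derivative of $\Psi$ can be read off exactly from \eqref{eq:nls}. This removes the modulation equation, the linearized equation and its remainder, and the second-order bookkeeping of the nonlinear terms in the time derivative. We also put the sharp rate into the continuity argument, which removes the preliminary decay estimate. No result of \cite{Sh} is used.

The other ingredients are familiar. Identity \eqref{eq:idea} below is the spatial average of the phase equation in Madelung's hydrodynamic formulation \cite{Mad}. Measuring phases against the zero Fourier mode is a standard step in the study of plane waves \cite{FGL}, and so is the coercivity of the energy near a constant \cite{Zh}. We obtain the energy law from Duhamel's formula without regularization, in the spirit of Ozawa \cite{Oz}.

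\subsection{Notation and idea of the proof}
Integrals without limits are over $\T$, and $\norm\cdot_k$ is the norm of $L^k(\T)$. We use $\norm f_{H^1}^2=\norm f_2^2+\norm{f_x}_2^2$ and write $\dot f=df/dt$. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $p,q,\lambda,m_0$ unless another dependence is indicated. Put
\[
 a=\int u,\qquad \eta=\frac{\norm{u_x}_2}{m},\qquad R=\frac{|u|}m,\qquad
 M_k=\int R^k,\qquad y=\frac{u_x}{u}.
\]
Thus $\eta^2=\int R^2|y|^2$ and $M_2=1$, and H\"older's inequality gives $M_k\ge1$ for $k\ge2$. Equation \eqref{eq:nls} reads
\begin{equation}\label{eq:V}
 u_t=-iu_{xx}+Vu,\qquad V=i\lambda|u|^p-\varepsilon|u|^q.
\end{equation}
With $\log$ the principal branch, the two quantities that we follow are
\begin{equation}\label{eq:LPsi}
 \mathcal L=\frac12\norm{u_x}_2^2+\frac\lambda{p+2}\bigl(\norm u_{p+2}^{p+2}-m^{p+2}\bigr),
 \qquad \Psi=\Im\int\log\frac ua.
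\end{equation}
In words, $\Psi$ is the mean of the phase of $u$ minus the phase of its mean.

The theorem amounts to saying that $\mathcal L/m^{q+2}$ is nearly constant. Up to integrable errors, its derivative is $-\frac{q\varepsilon}2\Re\int y^2$. This term is itself essentially a time derivative, because dividing \eqref{eq:V} by $u$ and integrating by parts gives
\begin{equation}\label{eq:idea}
 \frac d{dt}\int\arg u=-\Re\int y^2+\Im\int V.
\end{equation}
Subtracting $\arg a$ cancels the last term up to a quadratic error. Hence $\mathcal L/m^{q+2}-\frac{q\varepsilon}2\Psi$ is almost conserved.

Section~\ref{sec:prelim} contains the elementary bounds and the exact identities. Section~\ref{sec:functional} combines them, and Section~\ref{sec:rest} reads off the stated results.

\section{Preliminary estimates}\label{sec:prelim}

We assume \eqref{eq:gap} throughout. The first lemma does not involve the equation.

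\begin{lemma}\label{lem:static}
There is $\rho\in(0,\frac13]$ such that every $u\in H^1(\T)$ with $0<m\le m_0$ and $\eta\le\rho$ satisfies $a\ne0$ and
\begin{gather}
 |R-1|\le\eta,\qquad \Bigl|\frac ua-1\Bigr|\le\frac32\eta,\qquad
 \norm\xi_{H^1}\le3m\eta,\label{eq:pointwise}\\
 |\Psi|\le C\eta^2,\qquad |M_k-1|\le C_k\eta^2\quad(k>0),\label{eq:quadratic}\\
 c\eta^2\le\frac{\mathcal L}{m^2}=\frac{\eta^2}2+O(m^p\eta^2).\label{eq:coercive}
\end{gather}
\end{lemma}

\begin{proof}
Any two values of $u$ differ by at most $\norm{u_x}_1\le m\eta$. Since $|u|=m$ at some point, $|R-1|\le\eta$. Averaging gives $|u-a|\le m\eta$, and so $\bigl|m-|a|\bigr|\le\norm{u-a}_2\le m\eta$. Therefore $|a|\ge\frac23m$, and $\xi=e^{-i\gamma}(u-a)+|a|-m$ satisfies $|\xi|\le2m\eta$. This proves \eqref{eq:pointwise}.

The function $w=u/a-1$ has mean zero and $|w|\le\frac32\eta\le\frac12$. Hence
\[
 \Psi=\Im\int\bigl(\log(1+w)-w\bigr)=O(\eta^2).
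\]
The function $n=R^2-1$ also has mean zero, and $\norm{n_x}_2\le2(1+\eta)\eta$. Taylor's formula for $(1+n)^{k/2}$ and Poincar\'e's inequality $2\pi\norm n_2\le\norm{n_x}_2$ give
\begin{equation}\label{eq:moment}
 |M_k-1|\le\Bigl(\frac{k|k-2|}8+C_k\eta\Bigr)\norm n_2^2
 \le\Bigl(\frac{k|k-2|}{8\pi^2}+C_k\eta\Bigr)\eta^2.
\end{equation}
This proves \eqref{eq:quadratic}. The expansion in \eqref{eq:coercive} follows, because
\[
 \frac{\mathcal L}{m^2}=\frac{\eta^2}2+\frac{\lambda m^p}{p+2}(M_{p+2}-1).
\]
For $\lambda\ge0$ this expression is at least $\eta^2/2$. For $\lambda<0$ it is at least $\bigl(\frac{4\pi^2+\lambda pm_0^p}{8\pi^2}-C\eta\bigr)\eta^2$ by \eqref{eq:moment}, and \eqref{eq:gap} gives the lower bound once $\rho$ is small.
\end{proof}

Fix this $\rho$, and let $u_0$ be as in Theorem~\ref{thm:main} with $\delta<\rho$. Then $\eta(0)=\norm{\xi_x(0)}_2/m_0\le\delta$, so $u_0$ has no zeros. The nonlinearity is smooth away from the origin, so $u\mapsto Vu$ is Lipschitz in $H^1$ on any set where $\norm u_{H^1}+\norm{1/u}_\infty$ is bounded. Picard iteration in Duhamel's formula thus gives a solution without zeros,
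\[
 u\in C([0,T_*);H^1)\cap C^1([0,T_*);H^{-1}),
\]
where $T_*=\infty$ unless $\norm u_{H^1}+\norm{1/u}_\infty$ is unbounded on a finite interval. It is unique among all solutions continuous in $H^1$, since $u\mapsto Vu$ is Lipschitz in $L^2$ on bounded subsets of $L^\infty$.

\begin{lemma}\label{lem:identities}
On $[0,T_*)$ we have
\begin{gather}
 \dot a=\int Vu,\qquad \dot m=-\varepsilon m^{q+1}M_{q+2},\qquad
 \frac d{dt}m^{-q}=q\varepsilon M_{q+2},\label{eq:mdot}\\
 \dot{\mathcal L}=-\varepsilon\int|u|^{q+2}
 \Bigl(\frac{q+2}2|y|^2+\frac q2\Re(y^2)+\lambda\bigl(|u|^p-m^p\bigr)\Bigr).\label{eq:Ldot}
\end{gather}
In particular $m\le m_{\rm ad}\le m_0$. Whenever $\eta<\rho$, we also have
\begin{equation}\label{eq:Psidot}
 \dot\Psi=-\Re\int y^2-\Im\int V\Bigl(\frac ua-1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $z\in C_tH^1\cap C^1_tH^{-1}$ and $g$ is smooth near the range of $z$, then $\frac d{dt}\int g(z)=\int Dg(z)z_t$ in the sense of the $H^1$--$H^{-1}$ pairing. Indeed, the average of $Dg$ over the segment from $z(t)$ to $z(t+h)$ tends to $Dg(z(t))$ in $H^1$ as $h\to0$. Taking $g(u)=u$ and $g(u)=|u|^2$ gives \eqref{eq:mdot}, and $M_{q+2}\ge1$ then gives $m\le m_{\rm ad}$.

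By Duhamel's formula, $e^{it\partial_x^2}u$ belongs to $C^1_tH^1$ and has derivative $e^{it\partial_x^2}(Vu)$. This gives the first of the following identities, and the chain rule gives the second:
\begin{align*}
 \frac d{dt}\,\frac12\norm{u_x}_2^2
 &=\Re\int\bar u_x\bigl(i\lambda|u|^pu-\varepsilon|u|^qu\bigr)_x,\\
 \frac d{dt}\,\frac\lambda{p+2}\bigl(\norm u_{p+2}^{p+2}-m^{p+2}\bigr)
 &=-\Re\int\bar u_x\bigl(i\lambda|u|^pu\bigr)_x
 -\varepsilon\lambda\int|u|^{q+2}\bigl(|u|^p-m^p\bigr).
\end{align*}
Their sum is \eqref{eq:Ldot}, since $\bar u_x(|u|^qu)_x=|u|^{q+2}\,\bar y\,\bigl(y+\frac q2(y+\bar y)\bigr)$.

Finally, $\int u_{xx}/u=\int y^2$ by integration by parts, so
\[
 \frac d{dt}\int\log\frac ua=\int\frac{u_t}u-\frac{\dot a}a
 =-i\int y^2+\int V-\int V\frac ua.
\]
The imaginary part of this identity is \eqref{eq:Psidot}.
\end{proof}

\section{An almost conserved functional and relative stability}\label{sec:functional}

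At times when $\eta<\rho$, define
\[
 F=\frac{\mathcal L}{m^{q+2}}-\frac{q\varepsilon}2\,\Psi.
\]

\begin{lemma}\label{lem:F}
There is $\varepsilon_*\in(0,1]$ such that, for $0<\varepsilon\le\varepsilon_*$ and $\eta<\rho$,
\begin{gather}
 c\eta^2\le m^qF=\frac{\eta^2}2+O\bigl((m^p+m^q)\eta^2\bigr),\label{eq:Fsize}\\
 |\dot F|\le C\varepsilon(\eta+m^p+m^q)\eta^2.\label{eq:Fdot}
\end{gather}
\end{lemma}

\begin{proof}
Since $|m^qF-\mathcal L/m^2|\le C\varepsilon m^q\eta^2$, estimate \eqref{eq:Fsize} follows from \eqref{eq:coercive} when $\varepsilon_*$ is small.

By \eqref{eq:pointwise}, $V$ differs from the spatial constant $i\lambda m^p-\varepsilon m^q$ by $O((m^p+m^q)\eta)$. As $u/a-1$ is $O(\eta)$ and has mean zero,
\begin{equation}\label{eq:covariance}
 \int V\Bigl(\frac ua-1\Bigr)=O\bigl((m^p+m^q)\eta^2\bigr).
\end{equation}
Now $\dot F/\varepsilon$ is the sum of the three terms
\begin{align*}
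 \frac{\dot{\mathcal L}}{\varepsilon m^{q+2}}
 &=-\frac{q+2}2\eta^2-\frac q2\Re\int y^2+O\bigl((\eta+m^p)\eta^2\bigr),\\
 (q+2)M_{q+2}\frac{\mathcal L}{m^2}
 &=\frac{q+2}2\eta^2+O\bigl((\eta^2+m^p)\eta^2\bigr),\\
 -\frac q2\dot\Psi
 &=\frac q2\Re\int y^2+O\bigl((m^p+m^q)\eta^2\bigr).
\end{align*}
The first line comes from \eqref{eq:Ldot}. In the terms containing $y$ we used $R=1+O(\eta)$ and $\int R^2|y|^2=\eta^2$; the remaining term is $-\lambda m^p(M_{p+q+2}-M_{q+2})=O(m^p\eta^2)$ by \eqref{eq:quadratic}. The second line follows from \eqref{eq:quadratic} and \eqref{eq:coercive}, and the third from \eqref{eq:Psidot} and \eqref{eq:covariance}. The explicit terms cancel, which proves \eqref{eq:Fdot}.
\end{proof}

\subsection{Global existence with the sharp rate}
Let $[0,T)$ be the largest interval in $[0,T_*)$ on which
\begin{equation}\label{eq:bootstrap}
 \eta<\rho\,(m/m_0)^{q/2}.
\end{equation}
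We have $T>0$ because $\eta(0)\le\delta<\rho$. Set $\sigma=\min\{p,q/2\}$. On $[0,T)$ we have $\eta+m^p+m^q\le Cm^\sigma$ and $\eta^2\le Cm^qF$, while $\varepsilon m^{q+1}\le-\dot m$ by \eqref{eq:mdot}. Hence \eqref{eq:Fdot} gives
\begin{equation}\label{eq:gronwall}
 |\dot F|\le C\varepsilon m^{q+\sigma}F\le C\Bigl(-\frac d{dt}m^\sigma\Bigr)F.
\end{equation}
The time integral of the last coefficient is at most $Cm_0^\sigma$. Gronwall's inequality yields
\begin{equation}\label{eq:twosided}
 C^{-1}F(0)\le F(t)\le CF(0),
\end{equation}
and by \eqref{eq:Fsize} there is $C_0\ge1$, independent of $\varepsilon$, $\delta$ and $T$, such that
\begin{equation}\label{eq:eta}
 \eta\le C_0\,\eta(0)\,(m/m_0)^{q/2}\le C_0\,\delta\,\tau^{-1/2}\qquad\text{on }[0,T).
\end{equation}

Take $\delta_*=\rho/(2C_0)$. Then \eqref{eq:eta} improves \eqref{eq:bootstrap} by a factor of two, so $T=T_*$ by continuity. On $[0,T_*)$ we therefore have $\norm u_{H^1}\le2m_0$ and $|u|\ge\frac23m$, and also $\frac d{dt}m^{-q}\le C$ by \eqref{eq:mdot} and \eqref{eq:quadratic}. Thus $\norm u_{H^1}+\norm{1/u}_\infty$ is bounded on finite intervals, and $T_*=\infty$. The mean $a$ is of class $C^1$ and never vanishes, so it has an argument $\gamma$ of class $C^1$.

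\section{Completion of the proofs}\label{sec:rest}

\subsection{The perturbation and the mass}
Estimate \eqref{eq:relative} follows from \eqref{eq:eta} and \eqref{eq:pointwise}. By \eqref{eq:mdot}, \eqref{eq:quadratic} and \eqref{eq:eta},
\[
 0\le\frac d{dt}m^{-q}-q\varepsilon=q\varepsilon(M_{q+2}-1)
 \le C\delta^2\,\frac{q\varepsilon}{\tau}=C\delta^2m_0^{-q}\,\frac{\dot\tau}\tau.
\]
Integration gives \eqref{eq:masscorrection}, and hence $q\varepsilon t\,m^q\to1$. Since $\norm u_{H^1}^2=m^2(1+\eta^2)$ and $\eta\to0$, both limits in \eqref{eq:masslimit} follow.

\subsection{The kinetic energy}
If $u_0$ is constant, then $\eta\equiv0$ by \eqref{eq:eta}. Otherwise $F(0)>0$. By \eqref{eq:gronwall} and \eqref{eq:twosided}, $\dot F$ is integrable on $[0,\infty)$ and $F$ has a positive limit, which we call $\varepsilon\ell$. Since $m\to0$, \eqref{eq:Fsize} gives
\[
 \frac{\norm{u_x}_2^2}{2m^{q+2}}=\frac{\eta^2}{2m^q}=(1+o(1))F\longrightarrow\varepsilon\ell.
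\]
Together with $q\varepsilon t\,m^q\to1$, this is \eqref{eq:kinetic}. Theorem~\ref{thm:main} is proved.\qed

\subsection{The phase}
We prove Corollary~\ref{cor:phase}. By \eqref{eq:mdot}, \eqref{eq:quadratic} and \eqref{eq:covariance},
\[
 \dot\gamma=\Im\frac{\dot a}a=\lambda m^pM_p+\Im\int V\Bigl(\frac ua-1\Bigr)
 =\lambda m^p+O\bigl((m^p+m^q)\eta^2\bigr).
\]
Estimate \eqref{eq:masscorrection} says that $1\le(m_{\rm ad}/m)^q\le1+C\delta^2\tau^{-1}\log\tau$. Consequently
\begin{equation}\label{eq:mad}
 0\le m_{\rm ad}^k-m^k\le C_k\delta^2\tau^{-1-k/q}\log\tau\qquad(k>0).
\end{equation}
Using \eqref{eq:eta} and the case $k=p$, we find
\[
 |\dot\gamma-\dot\Phi|\le C\delta^2\bigl[\tau^{-1-p/q}(1+\log\tau)+\tau^{-2}\bigr].
\]
So $\gamma-\Phi$ has a limit $\gamma_\infty$, and integration over $[t,\infty)$ gives the first bound of the corollary. The second follows from the first, \eqref{eq:relative}, and \eqref{eq:mad} with $k=1$, because
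\[
 \|u-m_{\rm ad}e^{i(\gamma_\infty+\Phi)}\|_{H^1}
 \le\norm\xi_{H^1}+(m_{\rm ad}-m)+m_{\rm ad}|\gamma-\Phi-\gamma_\infty|.
\]

\subsection{Damping of arbitrary size}\label{sec:large}
We justify Remark~\ref{rem:large}. Fix any $\varepsilon_*>0$ and let constants depend on it. Smallness of $\varepsilon$ was needed only for the lower bound in \eqref{eq:Fsize}. By Lemma~\ref{lem:static} there is a constant $A$ with $A\mathcal L/m^2\ge\frac q2\varepsilon_*|\Psi|$. Set
\[
 \widetilde F=F+A\,\frac{\mathcal L}{m^2}.
\]
Then $m^q\widetilde F\ge\mathcal L/m^2\ge c\eta^2$ and $m^q(\widetilde F-F)=O(m^q\eta^2)$, so $\widetilde F$ satisfies \eqref{eq:Fsize}. By \eqref{eq:mdot}, \eqref{eq:Ldot} and Lemma~\ref{lem:static}, $\frac d{dt}(\mathcal L/m^2)=O(\varepsilon m^q\eta^2)$, so $\widetilde F$ satisfies \eqref{eq:Fdot} as well. These are the only properties of $F$ used after Lemma~\ref{lem:F}, and the proofs apply with $\widetilde F$ in its place.

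\end{document}
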